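\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weighted Alexandrov--Fenchel inequalities without flows]{A proof without flows of the weighted Alexandrov--Fenchel inequalities in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted Alexandrov--Fenchel inequalities of Gir\~ao, Pinheiro, Pinheiro and Rodrigues for horospherically convex hypersurfaces in hyperbolic space. It uses one integration by parts and the binomial expansion of one Euclidean mixed volume, with no curvature flow and no induction. For every $k\geq 1$ it yields the sharp inequality conjectured by Ge, Wang and Wu and first proved in full by Hu, Li and Wei. For $k=0$ we show that the conjectured inequality fails in every dimension $n\geq3$.
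\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $n\geq 3$, and hypersurfaces are smooth, closed, connected and embedded. For a hypersurface $\Sigma$ in $\mathbb{R}^n$ or in $\mathbb{H}^n$, with principal curvatures $\lambda_1,\ldots,\lambda_{n-1}$ and area $|\Sigma|$, the normalized mean curvatures $H_k$ and the \emph{area radius} $R$ are defined by
$$
\prod_{i=1}^{n-1}(1+t\lambda_i)=\sum_{k=0}^{n-1}\binom{n-1}{k}H_k\,t^k,
\qquad |\Sigma|=\omega R^{n-1},
$$
where $\omega=\omega_{n-1}=|\mathbb{S}^{n-1}|$. When $\Sigma\subset\mathbb{R}^n$ is convex, the classical inequalities of Alexandrov and Fenchel \cite[Section 7.4]{Sch} give
\begin{equation}\label{AF}
\int_\Sigma H_k\,d\Sigma\geq \omega R^{n-k-1},\qquad k=0,\ldots,n-1.
\end{equation}

We are interested in weighted analogues of (\ref{AF}) in $\mathbb{H}^n$. Fix an origin, let $r$ be the distance to it, and set
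$$
\rho=\cosh r,\qquad s=\sinh r,\qquad p=\langle D\rho,\xi\rangle,
$$
where $D$ is the connection of $\mathbb{H}^n$ and $\xi$ is the outward unit normal of $\Sigma$. The shape operator is $A=D\xi$. We call $\Sigma$ \emph{star-shaped} if it is a radial graph about the origin, and \emph{horospherically convex} if $\lambda_i\geq1$ for all $i$.

Motivated by Penrose inequalities for asymptotically hyperbolic graphs, Ge, Wang and Wu \cite{GWW} conjectured that horospherically convex hypersurfaces satisfy
\begin{equation}\label{sharp}
\int_\Sigma\rho H_k\,d\Sigma\geq\omega R^n\left(1+R^{-2}\right)^{\frac{k+1}{2}}
\end{equation}
for $k=0,\ldots,n-1$. They proved this for odd $k$, starting from the case $k=1$, which de Lima and Gir\~ao \cite{dLG} had obtained by the inverse mean curvature flow (IMCF).

Gir\~ao, Pinheiro, Pinheiro and Rodrigues \cite{GPPR} disproved (\ref{sharp}) for $k=0$ and $n=3$, and proved for even $k$ the slightly weaker inequality (\ref{main}) below. For $k=0$ they follow a monotone quantity along a contracting flow and apply, in the limit, a Euclidean inequality proved in \cite{GR} by the IMCF. Their induction on $k$ then uses the unweighted Alexandrov--Fenchel inequalities in $\mathbb{H}^n$, also proved by flows, and a further inequality from \cite{GWW}.

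Later, Hu, Li and Wei \cite{HLW} established (\ref{sharp}) for all $k\geq1$ by means of a locally constrained curvature flow. Recently Xu \cite{Xu} observed that the integrals $\int_\Sigma\rho H_k\,d\Sigma$ are Euclidean mixed volumes and used this to compare them with one another; see also Bi and Hu \cite{BH}. These comparisons reduce (\ref{sharp}) for $k\geq 1$ to the case $k=1$, so this route still passes through the IMCF argument of \cite{dLG}.

Here we prove the three theorems of \cite{GPPR}, each in a stronger form, without using any flow. The first was obtained there for $n=3$.

\begin{theorem}\label{first}
For every $n\geq3$, each geodesic sphere in $\mathbb{H}^n$ centered at the origin is a smooth limit of horospherically convex hypersurfaces that violate (\ref{sharp}) for $k=0$.
\end{theorem}

The second was obtained there under the assumption $H_1\geq1$.

\begin{theorem}\label{second}
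Every star-shaped hypersurface $\Sigma$ in $\mathbb{H}^n$ with $H_1\geq0$ satisfies
$$
\int_\Sigma\rho\,d\Sigma>\omega R^n\left[\left(\frac{n-1}{n}\right)^2+R^{-2}\right]^{\frac12}.
$$
\end{theorem}

The third is the main result. It contains both \cite[Theorem 1.3]{GPPR}, which is (\ref{main}) for even $k$, and the sharp form due to Hu, Li and Wei. The origin need not be enclosed by $\Sigma$.

\begin{theorem}\label{third}
Every horospherically convex hypersurface $\Sigma$ in $\mathbb{H}^n$ satisfies
\begin{equation}\label{main}
\int_\Sigma\rho H_k\,d\Sigma>\omega R^n\left[\left(\frac{n-1}{n}\right)^2+R^{-2}\right]^{\frac{k+1}{2}},\qquad k=0,\ldots,n-1.
\end{equation}
For $1\leq k\leq n-1$ it also satisfies (\ref{sharp}), with equality exactly when $\Sigma$ is a geodesic sphere centered at the origin.
\end{theorem}

Beyond calculus, we use only Hadamard's convexity theorem and textbook facts on Euclidean mixed volumes, including (\ref{AF}). Some input of the strength of (\ref{AF}) is to be expected, since (\ref{main}) turns into (\ref{AF}) when $\Sigma$ is shrunk to the origin.

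Two of the intermediate statements are known, and we prove both. Proposition \ref{three terms} is an inequality of Gir\~ao and Rodrigues \cite[Corollary 1.5]{GR}, who derived it for $H_1>0$ from the IMCF. We obtain it from a radial test function, in the manner of the monotonicity formula for minimal submanifolds. Proposition \ref{bodies} is essentially Xu's representation \cite{Xu}. The projection behind it was used earlier by Li and Xu \cite{LX}, and its relation to convexity is due to Hu, Li, Wan and Xu (see \cite[Section 1]{BH}). The numbers $V_j$ of Section \ref{proofs} are, up to constant factors, among the shifted curvature integrals of \cite{Xu}. Our contribution is the direct proof of Proposition \ref{three terms}, and the observation that, when the shift is chosen according to the area of $\Sigma$, this proposition controls the first two terms of a binomial expansion while (\ref{AF}) controls all the others.

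\section{Integral formulae}

Let $g$, $\nabla$ and $\Delta$ be the metric, gradient and Laplacian of $\Sigma\subset\mathbb{H}^n$. Since $|D\rho|=s$ and $D^2\rho=\rho\,\langle\ ,\ \rangle$, we have
\begin{equation}\label{basic}
|\nabla\rho|^2=s^2-p^2,\qquad \Delta\rho=(n-1)(\rho-pH_1).
\end{equation}

\begin{proposition}\label{three terms}
If $\Sigma$ is star-shaped and $H_1\geq0$, then
\begin{equation}\label{GR}
\int_\Sigma\left(s+\frac{s-p}{n-1}\right)d\Sigma\geq\omega R^n.
\end{equation}
\end{proposition}

\begin{proof}
On $\Sigma$ we have $s>0$ and $0\leq p\leq s$. The radial projection of $\Sigma$ onto $\mathbb{S}^{n-1}$ has Jacobian $\langle\partial_r,\xi\rangle s^{1-n}=ps^{-n}$, so
\begin{equation}\label{angle}
\int_\Sigma ps^{-n}\,d\Sigma=\omega.
\end{equation}
From (\ref{basic}), $pH_1\geq0$ and $s\nabla s=\rho\nabla\rho$ we get
\begin{equation}\label{log}
\Delta\log\rho\leq\frac{\Delta\rho}{\rho}\leq n-1,\qquad
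\langle\nabla s,\nabla\log\rho\rangle=\frac{s^2-p^2}{s}\geq s-p.
\end{equation}
For $t>0$ define
$$
F(t)=t+\frac{R^nt^{1-n}-nR}{n-1},\qquad f(t)=F(\min\{t,R\}).
$$
Since $F(R)=0$ and $F'(t)=1-R^nt^{-n}$, the function $f$ is of class $C^1$, with $0\leq f\leq F$ and $f'=\min\{F',0\}$. The divergence theorem, (\ref{log}) and (\ref{angle}) now give
\begin{align*}
0&=\int_\Sigma\operatorname{div}\big(f(s)\nabla\log\rho\big)\,d\Sigma\\
&\leq\int_\Sigma\big[(n-1)f(s)+f'(s)(s-p)\big]\,d\Sigma\\
&\leq\int_\Sigma\big[(n-1)F(s)+F'(s)(s-p)\big]\,d\Sigma\\
&=\int_\Sigma\big[ns-p-nR+R^nps^{-n}\big]\,d\Sigma\\
&=\int_\Sigma(ns-p)\,d\Sigma-(n-1)\omega R^n.
\end{align*}
Dividing by $n-1$ yields (\ref{GR}).
\end{proof}

We next recall what we need about convex bodies in $\mathbb{R}^n$; see \cite[Sections 5.1 and 5.3]{Sch}. The support function $h_C(\nu)=\max_{z\in C}z\cdot\nu$ is linear under Minkowski combinations with nonnegative coefficients, and $C\subset C'$ if and only if $h_C\leq h_{C'}$. Let $V$ denote the mixed volume, normalized by $V(C[n])=n\operatorname{vol}(C)$, where $C[j]$ stands for $j$ copies of $C$. It is symmetric, and in each argument it is Minkowski linear and monotone under inclusion. If $Q$ has smooth boundary with outward unit normal $\nu$, and $B$ is the unit ball, then
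\begin{equation}\label{mixed}
V(C,Q[n-1])=\int_{\partial Q}h_C(\nu),\qquad
V(B[j],Q[n-j])=\int_{\partial Q}H_{j-1}
\end{equation}
for $1\leq j\leq n$.

Hadamard's theorem \cite[Chapter VII, Section 5]{KN} says that an immersion of a closed connected $(n-1)$-manifold in $\mathbb{R}^n$, $n\geq3$, with definite second fundamental form is an embedding onto the boundary of a convex body, and that its Gauss map is a diffeomorphism onto $\mathbb{S}^{n-1}$. Likewise, a hypersurface in $\mathbb{H}^n$ with positive principal curvatures bounds a compact convex domain \cite{dCW}.

From here on $\mathbb{H}^n$ is the upper sheet of the hyperboloid $\langle X,X\rangle=-1$ in Minkowski space $\mathbb{R}\times\mathbb{R}^n$, with origin $(1,0)$. The position vector and the unit normal of $\Sigma$ then have the form
$$
X=(\rho,x),\qquad \xi=(p,y),\qquad\text{with}\quad x,y:\Sigma\to\mathbb{R}^n.
$$
We also set
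$$
w=\sqrt{\rho^2-p^2}=\sqrt{1+|\nabla\rho|^2}\geq1.
$$
The vector $(\rho\xi-pX)/w$ has length one and vanishing first component. We write it as $(0,\nu)$, with $\nu:\Sigma\to\mathbb{S}^{n-1}$.

\begin{proposition}\label{bodies}
Let $\Sigma$ be horospherically convex, and let $\alpha,\beta$ be real numbers with $\beta\geq0$ and $\alpha+\beta>0$. Then $\alpha x+\beta y$ embeds $\Sigma$ as the boundary of a convex body $K_{\alpha,\beta}\subset\mathbb{R}^n$ with outward unit normal $\nu$. Its support function and area element are
\begin{equation}\label{data}
h_{K_{\alpha,\beta}}(\nu)=\frac{\alpha p+\beta\rho}{w}
\qquad\text{and}\qquad
w\prod_{i=1}^{n-1}(\alpha+\beta\lambda_i)\,d\Sigma.
\end{equation}
Moreover, the bodies $K=K_{1,0}$ and $L=K_{0,1}$ satisfy
\begin{equation}\label{representation}
\int_\Sigma\rho H_k\,d\Sigma=V(L[k+1],K[n-k-1]),\qquad k=0,\ldots,n-1.
\end{equation}
\end{proposition}

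\begin{proof}
Put $z=\alpha x+\beta y$. We have $dx\cdot dx=g+d\rho^2$, so $x$ is an immersion with area element $w\,d\Sigma$. Since $d\xi=dX\circ A$, we have $dz=dx\circ(\alpha+\beta A)$, and $\alpha+\beta\lambda_i\geq\alpha+\beta>0$. Hence $z$ is an immersion with the stated area element.

Both $X$ and $\xi$ are orthogonal to $T\Sigma$. Therefore $\nu\cdot dz=0$ and, in an orthonormal basis of principal directions,
$$
d\nu(e_i)\cdot dz(e_j)
=\left\langle\frac{\rho\lambda_i-p}{w}\,e_i,\,(\alpha+\beta\lambda_j)\,e_j\right\rangle
=\frac{(\rho\lambda_i-p)(\alpha+\beta\lambda_i)}{w}\,\delta_{ij}.
$$
This form is positive definite, because $\rho\lambda_i\geq\rho>p$. By Hadamard's theorem, $z$ is an embedding onto the boundary of a convex body, $\nu$ is its outward normal, and $\nu$ takes every value in $\mathbb{S}^{n-1}$. The support function at $\nu$ is
$$
z\cdot\nu=\frac{\langle\alpha X+\beta\xi,\rho\xi-pX\rangle}{w}=\frac{\alpha p+\beta\rho}{w}.
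$$

In particular $K+tL=K_{1,t}$ for $t\geq0$, so (\ref{mixed}) and (\ref{data}) give
$$
V\big(L,(K+tL)[n-1]\big)=\int_\Sigma\rho\prod_{i=1}^{n-1}(1+t\lambda_i)\,d\Sigma.
$$
Comparing the coefficients of $t^k$ proves (\ref{representation}).
\end{proof}

\section{Proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{second}]
We have $p\geq0$, and $p\not\equiv0$ by (\ref{angle}). Thus (\ref{GR}) implies $\int_\Sigma s\,d\Sigma>\frac{n-1}{n}\omega R^n$. Since $\rho$ is the length of the vector $(s,1)\in\mathbb{R}^2$, the triangle inequality gives
\[
\int_\Sigma\rho\,d\Sigma\geq\left[\left(\int_\Sigma s\,d\Sigma\right)^2+|\Sigma|^2\right]^{\frac12}
>\omega R^n\left[\left(\frac{n-1}{n}\right)^2+R^{-2}\right]^{\frac12}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
For $k=0$ the right hand side of (\ref{sharp}) is $\Phi(|\Sigma|)$, where
$$
\Phi(\tau)=\left[\omega^2(\tau/\omega)^{\frac{2n}{n-1}}+\tau^2\right]^{\frac12}.
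$$
This function is convex, being the Euclidean norm of a pair of nonnegative convex functions. Let $\Gamma_0$ be the sphere $r=r_0$. Differentiating the identity $\Phi(\omega\sinh^{n-1}r)=\omega\sinh^{n-1}r\cosh r$, we find
$$
\Lambda:=\Phi'(|\Gamma_0|)=\cosh r_0+\frac{\sinh^2r_0}{(n-1)\cosh r_0}.
$$
Hence $G(r)=(\cosh r-\Lambda)\sinh^{n-1}r$ satisfies $G(r_0)<0$ and $G'(r_0)=0$.

Let $u$ be a spherical harmonic on $\mathbb{S}^{n-1}$ with $\int u^2=1$ and $\int|du|^2=\mu$, and let $\Gamma_\varepsilon$ be the graph $r=r_0+\varepsilon u$. Then
\begin{align*}
\int_{\Gamma_\varepsilon}(\rho-\Lambda)\,d\Gamma_\varepsilon
&=\int_{\mathbb{S}^{n-1}}G(r_0+\varepsilon u)\left(1+\frac{\varepsilon^2|du|^2}{\sinh^2(r_0+\varepsilon u)}\right)^{\frac12}\\
&=\omega G(r_0)+\frac{\varepsilon^2}{2}\left(G''(r_0)+\frac{\mu\,G(r_0)}{\sinh^2r_0}\right)+O(\varepsilon^3).
\end{align*}
Fix $u$ with $\mu$ so large that the coefficient of $\varepsilon^2$ is negative. As $\omega G(r_0)=\Phi(|\Gamma_0|)-\Lambda|\Gamma_0|$, for small $\varepsilon>0$ we obtain
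$$
\int_{\Gamma_\varepsilon}\rho\,d\Gamma_\varepsilon
<\Phi(|\Gamma_0|)+\Lambda\big(|\Gamma_\varepsilon|-|\Gamma_0|\big)\leq\Phi(|\Gamma_\varepsilon|).
$$
The principal curvatures of $\Gamma_\varepsilon$ tend uniformly to $\coth r_0>1$, so $\Gamma_\varepsilon$ is horospherically convex for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
We first move the origin to a center of mass. Let $\Omega$ be the convex domain bounded by $\Sigma$. Since $H_k>0$ and $\Sigma$ lies in no linear hyperplane, the vector $\int_\Sigma H_kX\,d\Sigma$ is interior to the convex cone over $\Omega$. It therefore equals $mq$, with $m>0$ and $q$ an interior point of $\Omega$. For every $o\in\mathbb{H}^n$,
$$
\int_\Sigma\cosh\big(\operatorname{dist}(o,X)\big)H_k\,d\Sigma=-\langle o,mq\rangle=m\cosh\big(\operatorname{dist}(o,q)\big).
$$
So $\int_\Sigma\rho H_k\,d\Sigma$ is smallest exactly when the origin is $q$, while $R$ does not depend on the origin. We may thus assume that the origin is $q$. Then $\Sigma$ is star-shaped, and the case $k=0$ follows from Theorem \ref{second}.

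Now let $k\geq1$. Put $\kappa=(1+R^{-2})^{1/2}>1$, and let $M=K_{-1,\kappa}$ be the body given by Proposition \ref{bodies}. Comparing support functions shows that $\kappa L=K+M$. By (\ref{representation}) and linearity,
\begin{equation}\label{binomial}
\kappa^{k+1}\int_\Sigma\rho H_k\,d\Sigma=\sum_{j=0}^{k+1}\binom{k+1}{j}V_j,
\qquad V_j:=V(M[j],K[n-j]).
\end{equation}
The vectors $(p,w)$ and $(s,1)$ have length $\rho$, and $(1,R^{-1})$ has length $\kappa$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{CS}
\kappa\rho\geq p+\frac{w}{R}\qquad\text{and}\qquad\kappa\rho\geq s+\frac1R.
\end{equation}

By (\ref{data}), the first of these inequalities says that $M\supset R^{-1}B$. Also, $\partial K$ has area $\int_\Sigma w\,d\Sigma\geq|\Sigma|$, so its area radius is at least $R$. Monotonicity, (\ref{mixed}) and (\ref{AF}) yield
\begin{equation}\label{high}
V_j\geq R^{-j}\,V(B[j],K[n-j])\geq\omega R^{n-2j},\qquad 2\leq j\leq n.
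\end{equation}

The two remaining terms are estimated together. By (\ref{mixed}) and (\ref{data}),
$$
V_0=\int_\Sigma p\,d\Sigma,\qquad V_1=\int_\Sigma(\kappa\rho-p)\,d\Sigma.
$$
Using the second inequality in (\ref{CS}), and then (\ref{GR}) together with $k\geq\frac{1}{n-1}$ and $s\geq p$, we get
\begin{equation}\label{low}
\begin{aligned}
V_0+(k+1)V_1&\geq\int_\Sigma\big[s+k(s-p)\big]\,d\Sigma+(k+1)\frac{|\Sigma|}{R}\\
&\geq\omega R^n+(k+1)\,\omega R^{n-2}.
\end{aligned}
\end{equation}
Inserting (\ref{high}) and (\ref{low}) in (\ref{binomial}), we conclude that
$$
\kappa^{k+1}\int_\Sigma\rho H_k\,d\Sigma\geq\omega R^n\sum_{j=0}^{k+1}\binom{k+1}{j}R^{-2j}=\omega R^n\kappa^{2(k+1)}.
$$
This is (\ref{sharp}), and it implies (\ref{main}) because $\frac{n-1}{n}<1$.

If equality holds in (\ref{sharp}), then the original origin was already $q$, and the second inequality in (\ref{CS}) is an equality on all of $\Sigma$. The latter means that $s\equiv R$, so $\Sigma$ is a geodesic sphere centered at the origin. Conversely, such a sphere has $\rho=\kappa R$ and $H_k=\kappa^k$, and equality holds.
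\end{proof}

\begin{remark}
The proof of (\ref{sharp}) uses $k\geq1$ only through the condition $k\geq\frac{1}{n-1}$ in (\ref{low}). Theorem \ref{first} shows that the exclusion of $k=0$ is necessary.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} S. Bi and Y. Hu, \emph{A Reilly approach to weighted curvature integral inequalities in hyperbolic space}, arXiv:2611.02882.

\bibitem{dLG} L. L. de Lima and F. Gir\~ao, \emph{An Alexandrov--Fenchel-type inequality in hyperbolic space with an application to a Penrose inequality}, Ann. Henri Poincar\'e 17 (2016), 979--1002.

\bibitem{dCW} M. P. do Carmo and F. W. Warner, \emph{Rigidity and convexity of hypersurfaces in spheres}, J. Differential Geom. 4 (1970), 133--144.

\bibitem{GWW} Y. Ge, G. Wang and J. Wu, \emph{The GBC mass for asymptotically hyperbolic manifolds}, Math. Z. 281 (2015), 257--297; arXiv:1306.4233.

\bibitem{GPPR} F. Gir\~ao, D. Pinheiro, N. M. Pinheiro and D. Rodrigues, \emph{Weighted Alexandrov--Fenchel inequalities in hyperbolic space and a conjecture of Ge, Wang and Wu}, arXiv:1902.07322.

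\bibitem{GR} F. Gir\~ao and D. Rodrigues, \emph{Weighted geometric inequalities for hypersurfaces in sub-static manifolds}, arXiv:1902.07335.

\bibitem{HLW} Y. Hu, H. Li and Y. Wei, \emph{Locally constrained curvature flows and geometric inequalities in hyperbolic space}, Math. Ann. 382 (2022), 1425--1474; arXiv:2002.10643.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry, Vol. II}, Interscience, New York, 1969.

\bibitem{LX} H. Li and B. Xu, \emph{A class of weighted isoperimetric inequalities in hyperbolic space}, arXiv:2210.12632.

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second expanded edition, Cambridge University Press, 2014.

\bibitem{Xu} B. Xu, \emph{Alexandrov--Fenchel inequalities for weighted curvature integrals in space forms}, arXiv:2610.40087.

\end{thebibliography}

\end{document}
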